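# A short proof of the Lin–Yang theorem on modular differential equations and quasimodular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Yang proved that a natural class of second-order modular differential equations on $\Gamma_0^+(N)$, $N=1,2,3$, is solved by quasimodular forms of depth one. We prove their three theorems at once by comparing one Taylor coefficient at the two corners of the fundamental domain. This gives the coefficient of the logarithm at the cusp in closed form, and all their conclusions follow, including the exact characters. The same argument works for every Hecke triangle group, where we obtain a necessary and sufficient condition.

## 1. Introduction

Let $Q\ne0$ be a meromorphic modular form of weight 4 with trivial character, and consider

$$y''=-4\pi^2Q(z)\,y,\qquad z\in\mathbb H. \tag{1}$$

**Previous results.** Kaneko and Koike [KK1, KK2] found quasimodular solutions for particular families of such equations. Grabner [G] studied modular differential equations of order at most five with quasimodular solutions on $\mathrm{SL}_2(\mathbb Z)$.

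The general theorem for (1), with any number of apparent singularities, is due to Lin and Yang [LY, Theorems 1.2, 1.4, 1.6]. Their proof treats the three groups in turn, through twenty lemmas [LY, §§4–6]. For each group it:

1. computes the determinant of the representation on the solution space;
2. shows by contradiction that a logarithm occurs at the cusp;
3. shows by contradiction that two distinguished solutions are independent;
4. finds the coefficient of the logarithm from the relations of the group, up to sign when $N=2,3$;
5. deduces the transformation laws;
6. determines the remaining sign by cases modulo 8 or 12.

Saber and Sebbar [SS] later treated $Q=r^2E_4/4$ on $\mathrm{SL}_2(\mathbb Z)$, also using the group relations. Chen, Lin and Yang [CLY] proved a third-order analogue by determining the representation. I know of no other proof of the full theorem.

**What is new.** We replace items 1–4 and 6, for all three groups, by a single scalar computation, equation (7) below. It uses no determinants or eigenvalues, no group relation other than $S^2=-I$, and no division into cases by group or weight. The formula for the logarithmic coefficient replaces the character tables of [LY]. Theorem 2 extends the result to all Hecke triangle groups, with a sharp hypothesis.

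The multiplier $F$ and the second solution $f|_\ell S$ used below are those in Lin and Yang's statement. They too use the absence of a common zero at an elliptic point, in item 6, after modularity has been established. Our Step 4 is the standard calculation behind item 5; compare [G, §3].

## 2. The theorem

### The groups

For $N=1,2,3$ let $e=3,4,6$ and $\nu=6,4,3$, respectively. Then

$$\frac1e+\frac1\nu=\frac12,\qquad \sqrt N=2\sin\frac\pi\nu. \tag{2}$$

The group $\Gamma=\Gamma_0^+(N)$ is generated by

$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1/\sqrt N\\ \sqrt N&0\end{pmatrix}.$$

It has one cusp. With $\omega=\exp(\pi i/\nu)$, the corners of its standard fundamental domain are

$$\rho=\frac{i\omega^{-1}}{\sqrt N},\qquad \rho-1=\frac{i\omega}{\sqrt N},$$

and $S$ interchanges them. The elliptic orbits are those of $\sigma=i/\sqrt N$ and $\rho$, of orders $e_\sigma=2$ and $e_\rho=e$. Put $e_p=1$ on the other orbits in $\mathbb H$.

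Write $q=\exp(2\pi iz)$ and $(u|_k\gamma)(z)=(cz+d)^{-k}u(\gamma z)$. A *$q$-series* is a holomorphic function on $\mathbb H$ given by a power series in $q$. A *modular form of weight $k$ and sign $\epsilon$* is a $q$-series $u$ with $u|_kS=\epsilon u$. The sign may be non-real.

To define $F$ we recall the classical forms $D$, $G_\sigma$, $G_\rho$, of weights $2\nu$, $\nu$, $2\nu/e$. They have simple zeros on the orbits of $\infty$, $\sigma$, $\rho$, respectively, and no other zeros. Here $D=(\eta(z)\eta(Nz))^{2\nu}$, and:

| $N$ | $G_\sigma$ | $G_\rho$ |
|---|---|---|
| 1 | $E_6$ | $E_4$ |
| 2 | $(4E_4(2z)-E_4(z))/3$ | $2E_2(2z)-E_2(z)$ |
| 3 | $\eta(z)^9/\eta(3z)^3-27\eta(3z)^9/\eta(z)^3$ | $\sum_{a,b\in\mathbb Z}q^{a^2+ab+b^2}$ |

The quotient $J=G_\sigma^2/G_\rho^e$ is a Hauptmodul. So for non-elliptic $p\in\mathbb H$, the form $G_p=G_\sigma^2-J(p)G_\rho^e$ has simple zeros on the orbit of $p$ and no other zeros. Finally, put

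$$\phi=\frac{D'}{2\nu D}=\frac{\pi i}{\nu}\cdot\frac{E_2(z)+NE_2(Nz)}{N+1}.$$

Logarithmic differentiation of the transformation law of $D$ gives $\phi|_2S=\phi+1/z$. A *quasimodular form of weight $k$ and depth one* is a function $\phi m+m_0$, where $m\neq0$ and $m_0$ are modular forms of weights $k-2$ and $k$ with the same sign.

### The hypotheses

* **(H1)** At every $p\in\mathbb H$, $Q$ has at most a double pole, the exponents of (1) are $(1\pm n_p)/2$ with $n_p$ a positive integer, and no solution has a logarithm.
* **(H2)** $Q$ is holomorphic at $\infty$, and $Q(\infty)=n_\infty^2/4$ for an integer $n_\infty\ge0$.
* **(H3)** $n_\sigma$ is odd and $n_\rho\equiv\pm1\pmod e$.

These are exactly the hypotheses of [LY], where $n_p$ is written $2\kappa_p$. Their condition $\gcd(n_\rho,e)=1$ is the same as ours because $e\in\{3,4,6\}$.

Direct differentiation gives Bol's identity $(y|_{-1}\gamma)''=y''|_3\gamma$. Hence $y\mapsto y|_{-1}\gamma$ takes local solutions of (1) to local solutions for $\gamma\in\Gamma$. In particular $n_p$ depends only on the orbit of $p$. It equals 1 away from the finitely many orbits of poles. By Frobenius' method, (H2) gives a unique solution $y_+=q^{n_\infty/2}(1+c_1q+\cdots)$ near $\infty$.

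Following [LY], define the possibly two-valued function $F$ and its weight $\ell+1$ by

$$F=D^{n_\infty/2}\prod_{p\in\Gamma\backslash\mathbb H}G_p^{(n_p-1)/2},\qquad 
\ell+1=\nu\Big(n_\infty+\sum_{p\in\Gamma\backslash\mathbb H}\frac{n_p-1}{e_p}\Big).$$

A constant factor in $F$ is immaterial. We use (H3) only through the congruences

$$\ell\equiv\pm1,\qquad \ell+2n_\rho\equiv-\ell\pmod\nu. \tag{3}$$

To check them, note that $\ell+1\equiv\nu(n_\rho-1)/e$ because $n_\sigma$ is odd, and that $2\nu/e=\nu-2$ by (2). Since $n_\rho-1$ is $0$ or $-2$ modulo $e$, we get $\ell+1\equiv0$ or $2$. Doubling the congruence for $\ell+1$ gives $2\ell+2\equiv-2(n_\rho-1)$. This proves (3), and shows that $\ell$ is an integer.

**Theorem 1** (Lin–Yang, with the constant in closed form). *Assume (H1)–(H3), and put*

$$f=Fy_+,\qquad g=f|_\ell S,\qquad \lambda=2i^{1-\ell}\sin\frac{\pi\ell}{\nu},\qquad \epsilon=\frac{\lambda}{\sqrt N}.$$

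*Then $f$ and $g$ are holomorphic on $\mathbb H$, there is a character $\delta$ of $\Gamma$ with $\delta(T)=1$ and $\delta(S)=\epsilon$, and the following hold.*

1. *The cusp is not apparent: some solution of (1) involves $\log q$.*
2. *The functions $g/F$ and $f/F$ are a basis of solutions, and $g=\lambda(zf+m)$, where $m$ is a nonzero modular form of weight $\ell-1$ and character $\delta$.*
3. *The vector $Y=(g/\lambda,\ f)^t$ satisfies $Y|_\ell\gamma=\delta(\gamma)\,\gamma Y$ for all $\gamma\in\Gamma$. In particular $h=g/(\lambda f)$ is equivariant: $h(\gamma z)=\gamma h(z)$.*
4. *The function $m_0=f-\phi m$ is a modular form of weight $\ell+1$ and character $\delta$. Thus $f$ is quasimodular of weight $\ell+1$ and depth one.*

In the notation of [LY], $\hat y_1=g$, $\hat y_2=f$, $\hat m_1=\lambda m$ and $\hat m_2=m_0$. Evaluating the sine recovers their characters:

* for $N=1$, $\epsilon=1$;
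* for $N=2$, $\epsilon=\left(\frac2\ell\right)$;
* for $N=3$, $\epsilon=1,-i,-1,i$ when $\ell \bmod 12$ lies in $\{1,11\}$, $\{2,4\}$, $\{5,7\}$, $\{8,10\}$, respectively.

In [LY, Theorem 1.6(ii)] the coefficient $\lambda$ is printed as $\delta(S)^{-1}\sqrt3$. This is a misprint for $\delta(S)\sqrt3$, which is also the value obtained in their §6.

## 3. Proof of Theorem 1

**Step 1. The solution space.** Near $p\in\mathbb H$, $F$ is $(z-p)^{(n_p-1)/2}$ times a nonvanishing holomorphic function. By (H1), the products $Fy$, with $y$ a solution of (1), are therefore holomorphic at $p$. Since $\mathbb H$ is simply connected, they form a two-dimensional space $V$ of holomorphic functions on $\mathbb H$, and

$$\{\operatorname{ord}_p u: 0\neq u\in V\}=\{0,n_p\}. \tag{4}$$

As $F^2$ is modular, $F|_{\ell+1}S$ is locally a constant multiple of $F$. So Bol's identity shows that $V$ is stable under $|_\ell S$. In particular $f,g\in V$.

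**Step 2. The cusp.** The function $f$ is a $q$-series of order $n_\infty$. The Wronskian of two solutions of (1) is constant, so $(g/f)'$ is a constant multiple of $y_+^{-2}$. Near the cusp this is a Laurent series in $q$ with a pole of order at most $n_\infty$. Integrating in $z$ and multiplying by $f$ gives $g=\mu zf+m_1$, with $\mu\in\mathbb C$ and $m_1$ a $q$-series. Hence, on all of $\mathbb H$,

$$g(z+1)-g(z)=\mu f(z). \tag{5}$$

**Step 3. The corners.** Let $r=\operatorname{ord}_\rho f$ and $k=\ell+2r$. By periodicity, $f(p+t)=at^r+\cdots$ with the same $a\ne0$ at both corners $p=\rho$ and $p=\rho-1$. The map $S$ interchanges the corners, and $S'(p)=(\sqrt Np)^{-2}$. So $g(z)=(\sqrt Nz)^{-\ell}f(Sz)$ has, at either corner, the expansion

$$g(p+t)=(\sqrt Np)^{-k}\,at^r+\cdots. \tag{6}$$

Put $z=\rho-1+t$ in (5) and compare the coefficients of $t^r$:

$$\boxed{\ \mu=(i\omega^{-1})^{-k}-(i\omega)^{-k}=2i^{1-k}\sin\frac{\pi k}{\nu}.\ } \tag{7}$$

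By (4), $r$ is $0$ or $n_\rho$. So $k\equiv\pm1\pmod\nu$ by (3), and $\mu\neq0$. This proves assertion 1.

It also shows that $g$ is not periodic, so $f,g$ is a basis of $V$. By (6), both vanish to order $r$ at $\rho$, and (4) forces $r=0$. Thus $k=\ell$ and $\mu=\lambda$.

**Step 4. The transformation laws.** We now have $g=\lambda(zf+m)$, where $m=m_1/\lambda$ is a $q$-series. By (2) and (3), $\epsilon=\pm i^{1-\ell}$. Therefore

$$f|_\ell S=g,\qquad g|_\ell S=i^{-2\ell}f=-\epsilon^2f.$$

Since $\lambda=\epsilon\sqrt N$, these identities say $Y|_\ell S=\epsilon SY$, while (5) gives $Y|_\ell T=TY$. As $S$ and $T$ generate $\Gamma$, we get $Y|_\ell\gamma=\delta(\gamma)\gamma Y$ for every $\gamma$, with a unique scalar $\delta(\gamma)$. Uniqueness makes $\delta$ a character. This proves assertion 3.

The same identities, with $m=g/\lambda-zf$, give

$$m|_{\ell-1}S=\sqrt Nz\Big(-\frac{\epsilon^2f}{\lambda}+\frac{g}{Nz}\Big)=\epsilon m,\qquad 
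f|_{\ell+1}S=\frac{g}{\sqrt Nz}=\epsilon\Big(f+\frac mz\Big).$$

Since $\phi|_2S=\phi+1/z$, the $q$-series $m_0=f-\phi m$ satisfies $m_0|_{\ell+1}S=\epsilon m_0$.

Finally, if $m=0$ then $y_+$ and $zy_+$ both solve (1). This gives $y_+'=0$ and $Q=0$, which is excluded. Assertions 2 and 4 follow. ∎

## 4. Hecke groups and the opposite direction

This section is not needed for Theorem 1.

Let $e\ge3$ be any integer, and define the real numbers $\nu$ and $N$ by (2). The substitution $\tau=\sqrt Nz$ conjugates $\Gamma=\langle S,T\rangle$ to the Hecke group generated by $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+2\cos(\pi/e)$. For real $k$, define $i^k$ and $u|_kS=(\sqrt Nz)^{-k}u(Sz)$ by principal powers.

We use Hecke's classical existence theorem [BK, Chapter 5]. There are modular forms $D,G_\sigma,G_\rho$ of weights

$$\frac{4e}{e-2}=2\nu,\qquad \frac{2e}{e-2}=\nu,\qquad \frac4{e-2}=\frac{2\nu}{e},$$

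with simple zeros on the orbits of $\infty,\sigma,\rho$, respectively, and no other zeros. The quotient $G_\sigma^2/G_\rho^e$ is a Hauptmodul. Thus $G_p$, $F$, $\ell$, $\phi=D'/(2\nu D)$ and quasimodular forms are defined as before, although $\ell$ need not be an integer.

**Theorem 2.** *Let $e\geq3$, and let $Q\neq0$ satisfy (H1) and (H2). The following are equivalent:*

* (a) *$n_\sigma$ is odd and $n_\rho\equiv\pm1\pmod e$;*
* (b) *$Fy_+$ is quasimodular of weight $\ell+1$ and depth one;*
* (c) *some ratio of two independent solutions of (1) is equivariant.*

*Proof.* (a)⇒(b). The proof of (3) is valid for real numbers modulo $\nu\mathbb Z$. The arguments $\pi/2\pm\pi/\nu$ of the corners lie in $(0,\pi)$, so (7) holds for principal powers. The identity $g|_\ell S=i^{-2\ell}f$ holds because $\arg z+\arg Sz=\pi$. Section 3 therefore applies unchanged, once we omit the paragraph defining $\delta$.

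(b)⇒(c). Let $f=\phi m+m_0$ be any quasimodular form of weight $\ell+1$, depth one and sign $\epsilon$. Then $f|_\ell S=\epsilon\sqrt N(zf+m)$. The function $h=z+m/f$ satisfies

$$h(z+1)=h(z)+1,\qquad h(Sz)=-\frac1{Nz}+\frac{m}{Nz(zf+m)}=-\frac1{Nh(z)}. \tag{8}$$

So $h$ is nonconstant and equivariant. If $f=Fy_+$, then $zf+m\in V$ by Step 1, which does not use (H3). Hence $h$ is a ratio of independent solutions.

(c)⇒(a). By (4), any ratio $h$ of independent solutions has local degree $n_p$ at $p$. Let $p$ be elliptic, and use the coordinate $w=(z-p)/(z-\bar p)$ on both source and target. Equivariance gives $h(\xi w)=\xi h(w)$ for a primitive $e_p$-th root of unity $\xi$. Hence $h(0)\in\{0,\infty\}$, and $h(w)=aw^{\pm n_p}+\cdots$ with $a\ne0$. It follows that $\xi^{\pm n_p}=\xi$, that is, $n_p\equiv\pm1\pmod{e_p}$. ∎

The congruence in (a) coincides with Lin and Yang's coprimality condition exactly when $\pm1$ are the only units modulo $e$. For $e\geq 3$ this means $e=3,4,6$, which are their three groups.

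For completeness we also recover the easier direction, [LY, Theorem 1.1], on all these groups. We use the well-known link between equivariant functions and the Schwarzian derivative $\{h,z\}$; see [SS].

**Proposition 3.** *Let $f=\phi m+m_0$ be quasimodular of depth one, and put $W_f=mf'-m'f-f^2$. Then $f/\sqrt{W_f}$ solves an equation (1) in which $Q\ne0$ has weight 4 and satisfies (H1)–(H3). The cusp is not apparent.*

*Proof.* By (8), $h=z+m/f$ is equivariant, and $W_f=-f^2h'$. The functions $y=(h')^{-1/2}$ and $hy$ solve (1) with $Q=\{h,z\}/8\pi^2$. The chain rule for the Schwarzian shows that $Q$ has weight 4. If $Q$ were zero, $h$ would be a Möbius map commuting with $S$ and $T$. Then $h=z$ and $m=0$, a contradiction.

Let $h$ have local degree $n_p$ at $p$. Replacing $h$ by $1/h$ does not change $Q$, so for this local calculation we may assume that $h(p)$ is finite. The solutions $y$ and $(h-h(p))y$ have exponents $(1\mp n_p)/2$ and no logarithms, and $y''/y$ has at most a double pole. This is (H1).

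At the cusp, $h'=1+(m/f)'$ is meromorphic in $q$ with constant term 1. Its order is therefore $-n_\infty$ for some integer $n_\infty\ge0$. So $y$ is $q^{n_\infty/2}$ times a power series with nonzero constant term, which gives (H2). The solution $hy$ involves $\log q$. Condition (H3) follows from the implication (c)⇒(a) of Theorem 2. ∎
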